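\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ot{\otimes}
\def\ra{\rightarrow}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{When semisimple comodule algebras are symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an involutory cosemisimple Hopf algebra over an arbitrary field. We show that every finite dimensional $H$-semiprime comodule algebra is symmetric in the category of $H$-comodules, provided that $H$ satisfies a finiteness condition. The condition holds for all group algebras and all weakly finite Hopf algebras, in particular for the finite dimensional ones. We also prove a version in which $H$ is not cosemisimple. The statement with no finiteness condition is false in every odd characteristic, even for full matrix algebras.\\
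2020 MSC: 16T05, 16W50, 16L60, 18M05\\
Key words: comodule algebra, symmetric algebra, Nakayama automorphism, cosemisimple Hopf algebra, weakly finite ring, Galois object.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A finite dimensional algebra $A$ over a field $k$ is Frobenius if it has a linear form $\lambda$ for which the pairing $(a,b)\mapsto\lambda(ab)$ is non-degenerate. It is symmetric if $\lambda$ can be chosen to be a trace, that is, $\lambda(ab)=\lambda(ba)$. By a theorem of Eilenberg and Nakayama \cite{en}, semisimple algebras are symmetric. Both notions make sense in suitable monoidal categories \cite{fuchs}, and they were studied in \cite{dnn1}, \cite{dnn3} for the category $\M^H$ of right comodules over a Hopf algebra $H$. Suppose that $H$ is involutory, i.e.\ its antipode satisfies $S^2=\id$. Then a finite dimensional $H$-comodule algebra is symmetric in $\M^H$ if and only if it has a non-degenerate trace which is $H$-colinear \cite[Section 2]{dnn3}.

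D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu \cite[Theorem A]{dnn2} extended the Eilenberg--Nakayama theorem to $\M^{kG}$, the category of vector spaces graded by a group $G$. Group algebras are involutory and cosemisimple, and we ask whether these two properties suffice. It turns out that a third one is needed. Recall that a ring is weakly finite if $XY=1$ implies $YX=1$ for square matrices over it. We consider the following condition on $H$.

\begin{itemize}
\item[(F)] There are a group $G$, with neutral element $e$, and a decomposition $H=\bigoplus_{g\in G}H_g$ into subcoalgebras, such that $H_gH_{g'}\subseteq H_{gg'}$, $S(H_g)\subseteq H_{g^{-1}}$, and the ring $H_e$ is weakly finite.
\end{itemize}

Taking $G$ trivial, we see that (F) holds if $H$ is finite dimensional, Noetherian, commutative or residually finite dimensional. Every group algebra satisfies (F) with $H_e=k$. The grading is included because group algebras need not be weakly finite \cite{oai}, \cite{blmm}.

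A comodule algebra is $H$-semiprime if it has no non-zero nilpotent costable ideal. This is the case whenever its category of Hopf modules is semisimple. The main result of the paper is the following.

\medskip
{\bf Theorem A.} {\it Let $H$ be an involutory cosemisimple Hopf algebra over an arbitrary field, satisfying {\rm (F)}. Then every finite dimensional $H$-semiprime comodule algebra is symmetric in $\M^H$.}
\medskip

For $H=kG$, with $G$ any group, this is \cite[Theorem A]{dnn2}. We deduce Theorem A from a statement in which $H$ need not be cosemisimple.

\medskip
{\bf Theorem B.} {\it Let $H$ be an involutory Hopf algebra satisfying {\rm (F)}, and let $A$ be a finite dimensional $H$-simple comodule algebra. If the comodule $A$ has a direct summand whose dimension is non-zero in $k$, then $A$ is symmetric in $\M^H$.}
\medskip

The proof in \cite{dnn2} rests on crossed products, Hilbert Theorem 90 and the Normal Basis Theorem. We work instead with the Nakayama automorphism of a colinear form. Sections \ref{sforms} and \ref{shopf} contain general facts on colinear forms and Hopf modules. In Section \ref{sdiv} we treat the analogues of graded division algebras, where the point is that every eigenspace of the Nakayama automorphism contains an invertible element. Section \ref{sproof} reduces Theorems A and B to this case.

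Several related results are known. If ${\rm char}\,k=0$ or ${\rm char}\,k>\dim A$, the trace of the regular representation proves both theorems without (F). This is the argument used by Linchenko \cite{lin} for the stability of the Jacobson radical; see also \cite{gor}, \cite{chir} and Remark \ref{regular}. In small characteristic that trace may vanish. Schaumann \cite{schm} obtained traces on module categories over complex pseudo-unitary fusion categories. Shimizu \cite{shim} showed that pivotal module categories give symmetric algebras, and studied when the module category of a comodule algebra is pivotal. In arbitrary characteristic, the closest result we know is due to Skryabin \cite[Theorem 4.2]{sk}: if $H$ is weakly finite, a finite dimensional $H$-simple comodule algebra is Frobenius as a $k$-algebra. His freeness theorem is an essential ingredient below.

In Section \ref{shyp} we examine the hypotheses. One would like to have Theorem A without (F), but this is impossible.

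\medskip
{\bf Theorem C.} {\it Let $k$ be a field of odd characteristic $p$. There is an involutory cosemisimple Hopf algebra $H$ coacting on the matrix algebra $A=M_{p(p-1)}(k)$, such that $A^{coH}=k$ and the category $\M_A^H$ is semisimple, but $A$ is not symmetric in $\M^H$.}
\medskip

In characteristic $2$ no separable algebra is a counterexample (Proposition \ref{chartwo}). We do not know whether (F) can be removed from Theorem A in characteristic $2$ for the remaining algebras.

We refer to \cite{mont} for Hopf algebras and to \cite{nvo} for graded rings. Comodule algebras are non-zero and finite dimensional, except for an auxiliary one in the proof of Theorem C. The coaction is written $\rho(a)=\sum a_0\ot a_1$, and $H^*$ acts by $h^*\cdot a=\sum h^*(a_1)a_0$. An ideal is costable if it is a subcomodule, and $A$ is $H$-simple if $0$ and $A$ are its only costable two-sided ideals. We write $A^{coH}$ for the coinvariants, and $\M^H_A$ for the category of right $A$-modules in $\M^H$. A linear form $\lambda$ is colinear if $\sum\lambda(a_0)a_1=\lambda(a)1$. If $\lambda$ is non-degenerate, its Nakayama automorphism $\nu$ is defined by $\lambda(ab)=\lambda(b\nu(a))$; in particular $\lambda\nu=\lambda$.

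Weak finiteness passes to subrings, matrix rings, corners and directed unions. Hence it is preserved by tensoring with a finite dimensional algebra, and (F) is preserved by algebraic extensions of $k$.

\section{Colinear forms}\label{sforms}

Let $A$ be an $H$-comodule algebra, and let $\lambda$ be a colinear form on an object $M$ of $\M_A^H$. Evaluating $\sum\lambda(m_0a_0)m_1a_1S(a_2)$ in two ways gives
\begin{equation}\label{inv}
\sum\lambda(m_0a)m_1=\sum\lambda(ma_0)S(a_1)\qquad(m\in M,\ a\in A).
\end{equation}

\begin{lemma}\label{forms}
Let $H$ be any Hopf algebra and $\lambda$ a colinear form on $A$.
\begin{enumerate}
\item The right ideal $\{a\in A\mid\lambda(aA)=0\}$ is costable. In particular, a non-zero colinear trace on an $H$-simple algebra is non-degenerate.
\item If $\lambda$ is non-degenerate and $b\mapsto\lambda(cb)$ is colinear, then $c\in A^{coH}$.
\item If $\lambda$ is non-degenerate, then $(\id\ot S^2)\rho\nu=(\nu\ot\id)\rho$. Thus $\nu$ is colinear if $H$ is involutory.
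\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows at once from \eqref{inv}. In (2), formula \eqref{inv} gives $\sum\lambda(c_0b)c_1=\lambda(cb)1$ for all $b$, so $\rho(c)=c\ot1$. For (3), we use \eqref{inv} twice:
\begin{align*}
\sum\lambda(b\nu(a)_0)S^2(\nu(a)_1)&=\sum\lambda(b_0\nu(a))S(b_1)=\sum\lambda(ab_0)S(b_1)\\
&=\sum\lambda(a_0b)a_1=\sum\lambda(b\nu(a_0))a_1.\qedhere
\end{align*}
\end{proof}

From here to the end of Section \ref{sproof}, $H$ is involutory. We may interchange left and right by regarding $A^{op}$ as an $H^{op}$-comodule algebra. The left annihilator of a subcomodule of $A$ is a subcomodule, because $\sum y_0x\ot y_1=\sum\rho(yx_0)(1\ot S(x_1))$. Hence the same holds for right annihilators.

\begin{remark}\label{regular}
The trace of the left regular representation of $A$ is colinear. Indeed, choose a basis $(v_j)$ of $A$, write $\rho(v_j)=\sum_i v_i\ot u_{ij}$, and let $X(a)$ be the matrix of left multiplication by $a$. Then $\sum X(a_0)a_1=(u_{ij})X(a)(S(u_{ij}))$. Now take traces, using $\sum_iu_{ij}S(u_{li})=\delta_{lj}$. If ${\rm char}\,k=0$ or ${\rm char}\,k>\dim A$, the ideal attached to this trace in Lemma \ref{forms}(1) is nilpotent, so it is zero when $A$ is $H$-semiprime.
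\end{remark}

\begin{lemma}\label{extend}
Let $I$ be a costable right ideal with $AI=A$. Then every colinear trace $\tau$ on $I$ extends to a colinear trace on $A$.
\end{lemma}

\begin{proof}
Write $1=\sum_ic_ix_i$ with $c_i\in A$ and $x_i\in I$, and put $\Lambda(a)=\sum_i\tau(x_iac_i)$. For $a\in A$ and $x\in I$ we have
$$\Lambda(ax)=\sum_i\tau((x_ia)(xc_i))=\sum_i\tau(xc_ix_ia)=\tau(xa).$$
Thus $\Lambda$ extends $\tau$, and $\Lambda(bax)=\tau(xba)=\Lambda(axb)$ for all $b\in A$. By \eqref{inv} and $S^2=\id$,
$$\sum\Lambda(a_0x_0)a_1x_1=\sum\tau(x_0a_0)a_1x_1=\sum\tau(xa_0)a_2S(a_1)=\Lambda(ax)1.$$
Since the products $ax$ span $A$, the form $\Lambda$ is a colinear trace.
\end{proof}

The next result replaces the passage from a matrix algebra to its ring of coefficients. The idempotent in it need not be coinvariant.

\begin{proposition}\label{corner}
Let $A$ be $H$-simple, and let $f\neq0,1$ be an idempotent such that $I=fA$ is costable. Put $L=A(1-f)$ and $P=I+L$. Then $P$ is a comodule subalgebra, $I$ and $L$ are costable ideals of $P$, and $P/L$ and $P/I$ are $H$-simple. If one of these two quotients is symmetric in $\M^H$, then so is $A$.
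\end{proposition}

\begin{proof}
The left annihilator of $I$ is $L$, and the right annihilator of $L$ is $I$. Hence $L$ is costable. Since $LI=0$ and $1\in P$, the space $P$ is a subalgebra having $I$ and $L$ as ideals. By symmetry it is enough to consider $P/L$.

Let $J$ be a costable ideal of $P$ properly containing $L$. Then $AJI$ is a non-zero costable ideal of $A$, so $AJI=A$. Therefore $I=IAJI=IJI\subseteq J$, and $J=P$.

Finally, $I$ maps onto $P/L$, so a non-zero colinear trace on $P/L$ gives one on $I$. As $AI=A$, this trace extends to $A$ by Lemma \ref{extend}. The extension is non-degenerate by Lemma \ref{forms}(1).
\end{proof}

Note that $I\cap L=IL=fA(1-f)$. As algebras, $P/L\simeq fAf$ and $P/I\simeq(1-f)A(1-f)$.

\section{Hopf modules}\label{shopf}

The following lemma is due to Skryabin \cite[Theorem 3.5 and Proposition 3.7]{sk}. We reproduce his argument in the form that we need.

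\begin{lemma}\label{free}
Assume that $H$ is weakly finite. Let $M\neq0$ be a finite dimensional object of $\M_A^H$ such that $MI=M$ for every non-zero costable ideal $I$ of $A$. Then $M^t$ is a free $A$-module for some $t\geq1$, and $A$ is $H$-simple.
\end{lemma}

\begin{proof}
Choose a maximal ideal $Q$ of $A$ for which $\dim(M/MQ)/\dim(A/Q)$ is largest. Replacing $M$ by some $M^t$, we may assume that this ratio is an integer $n>0$. By Nakayama's Lemma, $M$ has generators $w_1,\dots,w_n$, and their images form a basis of $M/MQ$ over $A/Q$. The costable ideal $\rho^{-1}(Q\ot H)$ lies in $Q$, and $MQ\neq M$, so this ideal is zero.

Since $m\ot1=\sum\rho(m_0)(1\ot S(m_1))$, the elements $\rho(w_i)$ generate $M\ot H$ over $A\ot H$. Their images generate $(M/MQ)\ot H$, which is free of rank $n$ over the weakly finite ring $(A/Q)\ot H$. Hence these images form a basis. If $\sum_iw_ix_i=0$ with $x_i\in A$, then $\sum_i\rho(w_i)\rho(x_i)=0$. It follows that $\rho(x_i)\in Q\ot H$, so $x_i=0$. Thus $M$ is free, and now $MI=M$ forces $I=A$.
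\end{proof}

\begin{proposition}\label{semiprime}
Assume that $H$ satisfies {\rm (F)}, and let $A$ be $H$-semiprime.
\begin{enumerate}
\item $A$ is a finite direct product of $H$-simple comodule algebras.
\item If $0$ and $1$ are the only idempotents of $A^{coH}$, then $\rho(A)\subseteq A\ot H'$ for a weakly finite Hopf subalgebra $H'$ of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (1) for weakly finite $H$. Let $M$ be a minimal non-zero costable ideal, and let $J$ be its right annihilator. Then $M\cap J=0$, since this ideal has square zero. We have $MI=M$ for every costable ideal $I$ properly containing $J$, so $A/J$ is $H$-simple by Lemma \ref{free}. Hence $A=M\oplus J$, and we conclude by induction on $\dim A$.

In general, every comodule $V$ is the direct sum of the subcomodules $V_g=\rho^{-1}(V\ot H_g)$. This makes $A$ a $G$-graded algebra. Let $F$ be its support and $d=|F|$. We claim that a costable one-sided ideal $I$ with $I_e$ nilpotent is zero. We use the counting argument of Cohen and Rowen \cite{cr}. Suppose that $I_e^r=0$, and consider a non-zero product of $rd$ homogeneous elements of $I$. Its $rd+1$ initial segments, including the empty one, have degrees in $F$, so $r+1$ of them have the same degree. The product then has a factor in $I_e^r$, a contradiction. Thus $I$ is nilpotent. So is the costable ideal $AIA$, and the claim follows.

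If $N$ is a nilpotent costable ideal of $A_e$, then $(NA)_e=N$, so $N=0$. By the first paragraph, $A_e$ is a product of $H_e$-simple algebras. If $I$ is a costable ideal of $A$, we therefore have $I_e=fA_e$ for a coinvariant central idempotent $f$ of $A_e$. The claim gives $(1-f)I=I(1-f)=0$. Hence $f$ is an identity element for $I$, so it is central in $A$ and $A=I\times(1-f)A$. This proves (1).

Under the hypothesis of (2), $A_e$ is $H_e$-simple. For $g\in F$, the costable ideal $A_gA_{g^{-1}}=(A_gA)_e$ of $A_e$ is non-zero by the claim, so it contains $1$. It follows that $F$ is a finite subgroup of $G$. Put $H'=\bigoplus_{g\in F}H_g$. For $g\in F$ choose $h\in H_g$ with $\eps(h)=1$. The formula $x=\sum h_1(S(h_2)x)$, for $x\in H_g$, shows that $H_g$ is a finitely generated projective right $H_e$-module. Thus $H'$ embeds in $\End_{H_e}(H')$, a corner of a matrix ring over $H_e$, and so it is weakly finite.
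\end{proof}

\section{Division algebras in $\M^H$}\label{sdiv}

We call a comodule algebra $D$ an $H$-division algebra if $0$ and $D$ are its only costable right ideals. For $H=kG$ these are the graded division algebras. The following result is the main step towards Theorem A. It is an algebraic relative of the theorem of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{hls} that the invariant state of an ergodic action of a compact group is a trace.

\begin{theorem}\label{division}
Assume that $k$ is algebraically closed and that $H$ is involutory and weakly finite. If $\lambda$ is a colinear form on an $H$-division algebra $D$ and $\lambda(1)\neq0$, then $\lambda$ is a non-degenerate trace.
\end{theorem}

\begin{proof}
By Lemma \ref{forms}, $\lambda$ is non-degenerate and its Nakayama automorphism $\nu$ is colinear. We have to show that $\nu=\id$.

If $V$ and $W$ are non-zero subcomodules of $D$, then $VWD=VD=D$, so $VW\neq0$. The eigenspaces $D_\zeta=\Ker(\nu-\zeta\id)$ are subcomodules, and $D_\zeta D_\eta\subseteq D_{\zeta\eta}$. Hence the eigenvalues of $\nu$ form a finite subgroup $\Gamma$ of $k^*$.

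Put $B=D_1$, and let $M$ be a minimal non-zero costable ideal of $B$. For every non-zero costable ideal $I$ of $B$ we have $MI\neq0$, hence $MI=M$. By Lemma \ref{free}, $B$ is $H$-simple. Therefore $D_\zeta D_{\zeta^{-1}}=B$ for all $\zeta\in\Gamma$. So $\bigoplus_{\zeta\in\Gamma}D_\zeta$ is strongly graded, and $D_\zeta\ot_BD_\eta\simeq D_{\zeta\eta}$.

Fix $\zeta\in\Gamma$. Lemma \ref{free} gives an isomorphism of right $B$-modules $D_\zeta^t\simeq B^s$, with $s,t\geq1$. Tensoring with $D_\eta$, we get $t\dim D_{\zeta\eta}=s\dim D_\eta$, and summing over $\eta\in\Gamma$ shows that $s=t$. By the Krull--Schmidt Theorem $D_\zeta\simeq B$, so $D_\zeta=xB$ for some $x\in D_\zeta$. Since $1\in D_\zeta D_{\zeta^{-1}}\subseteq xD$, the element $x$ is invertible. Now
$$\lambda(1)=\lambda(xx^{-1})=\lambda(x^{-1}\nu(x))=\zeta\lambda(1),$$
so $\zeta=1$.

Thus $\nu-\id$ is nilpotent. It is a colinear map of $B$-bimodules with kernel $B$, so $B\cap(\nu-\id)(D)$ is a costable ideal of $B$. This ideal is killed by $\lambda$, so it does not contain $1$, and it must be zero. A nilpotent operator whose kernel and image intersect trivially is zero. Hence $\nu=\id$.
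\end{proof}

\section{Proof of Theorems A and B}\label{sproof}

\begin{proposition}\label{simple}
Assume that $H$ is involutory and satisfies {\rm (F)}. If an $H$-simple comodule algebra $A$ has a colinear form $\lambda$ with $\lambda(1)\neq0$, then $A$ is symmetric in $\M^H$.
\end{proposition}

\begin{proof}
It is enough to find a non-zero colinear trace. We first reduce to the case where $k$ is algebraically closed. Let $\mathcal R\subseteq\End_k(A)$ be the subalgebra generated by the left and right multiplications and the action of $H^*$. Then $A$ is a simple $\mathcal R$-module, with endomorphism ring $\ell=Cen(A)\cap A^{coH}$. Hence $\ell$ is a field, and $\mathcal R=\End_\ell(A)$ by the Density Theorem. Moreover, $A$ is a comodule algebra over the $\ell$-Hopf algebra $\ell\ot H$.

Fix a non-zero $k$-linear map $\pi:\ell\ra k$. Then $\phi\mapsto\pi\phi$ is a bijection $\Hom_\ell(A,\ell)\ra\Hom_k(A,k)$, and $\phi$ vanishes on an $\ell$-subspace if and only if $\pi\phi$ does. Apply this to $[A,A]$ and to the span of the elements $h^*\cdot a-h^*(1)a$. We see that the bijection respects traces and colinear forms in both directions, so we may replace $k$ by $\ell$. Now $\mathcal R=\End_k(A)$, which shows that $\overline k\ot A$ is $\overline k\ot H$-simple. The colinear traces are the solutions of a linear system defined over $k$, so we may assume that $k=\overline k$.

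We proceed by induction on $\dim A$. Suppose first that
\begin{itemize}
\item[$(*)$] there is an idempotent $f\neq0,1$ such that $fA$ is costable and $\lambda(fA(1-f))=0$.
\end{itemize}
In the notation of Proposition \ref{corner}, $\lambda$ induces a colinear form on $P/(I\cap L)\simeq P/L\times P/I$. This form is non-zero on the identity of at least one factor. That factor is symmetric in $\M^H$ by induction, and then so is $A$.

If $A^{coH}$ contains an idempotent $f\neq0,1$, then $(*)$ holds after $\lambda$ is replaced by $a\mapsto\lambda(faf+(1-f)a(1-f))$. So assume that there is no such idempotent. By Proposition \ref{semiprime}(2) we may suppose that $H$ is weakly finite. For every costable right ideal $I$, the module $A/I$ is then projective by Lemma \ref{free}, so $I=fA$ for an idempotent $f$.

If $\lambda$ is degenerate, the right ideal of Lemma \ref{forms}(1) gives $(*)$. Let $\lambda$ be non-degenerate, and let $I=fA$ be the sum of all minimal non-zero costable right ideals. Since $\nu$ is a colinear automorphism, $\nu(I)=I$. For $x\in I$ and $y\in A(1-f)$ we get $\lambda(xy)=\lambda(y\nu(x))=0$. Thus $(*)$ holds unless $I=A$.

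If $I=A$, then $A$ is a direct sum of minimal costable right ideals. The components of $1$ are coinvariant idempotents, so there is only one summand. Thus $A$ is an $H$-division algebra, and Theorem \ref{division} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $V$ be a direct summand of the comodule $A$ whose dimension $n$ is non-zero in $k$. Put $W=k\oplus V$, and give $W^*$ the dual comodule structure. The comodule $A'=W\ot A\ot W^*$ is a comodule algebra for the product
$$(w\ot a\ot\phi)(w'\ot a'\ot\phi')=\phi(w')\,w\ot aa'\ot\phi'.$$
As an algebra it is $M_{n+1}(A)$. The summand $k$ of $W$ gives a coinvariant matrix unit $f$ with $fA'f\simeq A$ as comodule algebras. An ideal $J$ of $A'$ is determined by $fJf$, so $A'$ is $H$-simple.

The comodule $A'$ has the direct summand $k\ot V\ot V^*$. Since $S^2=\id$, the evaluation $V\ot V^*\ra k$ is colinear, and its composite with the coevaluation $k\ra V\ot V^*$ is multiplication by $n$. Hence there are a coinvariant $c\in A'$ and a colinear form $\mu$ on $A'$ with $\mu(c)\neq0$. Proposition \ref{simple} applies to the form $a\mapsto\mu(ca)$, so $A'$ has a non-degenerate colinear trace. Its restriction to $fA'f$ is again a non-degenerate colinear trace.
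\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{semiprime}(1), $A$ is a finite product of $H$-simple comodule algebras. In each factor the subcomodule $k1$ is a direct summand, so each factor has a non-degenerate colinear trace by Theorem B. The sum of these traces makes $A$ symmetric in $\M^H$.
\end{proof}

\begin{remark}
This proof uses only the semisimplicity of the comodule $A$, which may therefore replace the cosemisimplicity of $H$ in Theorem A.
\end{remark}

\section{The role of the hypotheses}\label{shyp}

\begin{example}
(1) Cosemisimplicity in Theorem A and the direct summand in Theorem B cannot be omitted. Let ${\rm char}\,k=p>0$, and let $H$ be the restricted enveloping algebra generated by $x,y$, with $xy-yx=y$, $x^p=x$ and $y^p=0$. It is involutory and finite dimensional, and $A=H$ is $H$-simple. Every element $a$ of the non-zero ideal $Hy^{p-1}$ satisfies $xa-ax=-a$. So all traces vanish on this ideal, and $A$ is not symmetric.

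(2) For non-involutory $H$, symmetry is defined in \cite{dnn3} with respect to a character $u$ such that $S^2(h)=\sum u^{-1}(h_1)h_2u(h_3)$. It means that there is a non-degenerate colinear form with $\nu(a)=u^{-1}\cdot a$. Let $H$ be finite dimensional and cosemisimple. Then all $H$-simple algebras are symmetric with respect to $u$ if and only if $S^2=\id$ and $u=\eps$.

One implication is Theorem A. Conversely, let $\lambda$ be such a form on $A=H$. By cosemisimplicity $\lambda$ is a two-sided integral, and we may take $\lambda(1)=1$. Lemma \ref{forms}(3), applied to $H^{cop}$, gives $(S^{-2}\ot\id)\Delta\nu=(\id\ot\nu)\Delta=\Delta\nu$. Hence $S^2=\id$, and $u$ is central in $H^*$. Then
$$\eps(h)=\sum\lambda(h_1S(h_2))=\sum\lambda(S(h_3)h_1)u^{-1}(h_2)=u^{-1}(h).$$
\end{example}

To prove Theorem C we transport a coaction along a Galois object, a method used for compact quantum groups in \cite{bdv}. We need the following facts.
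\begin{itemize}
\item[(a)] A Hopf algebra is cosemisimple if and only if $k1$ has a complementary subcoalgebra, and its antipode is then bijective.
\item[(b)] Let $T$ be cosemisimple, and let $R\neq0$ be a right $T$-comodule algebra, of any dimension, with $R^{coT}=k$. If the map $R\ot R\ra R\ot T$, $x\ot y\mapsto\sum xy_0\ot y_1$, is surjective, then it is bijective, i.e.\ $R$ is a $T$-Galois object \cite[Theorem I]{schn}.
\item[(c)] For a $T$-Galois object $R$ there is a Hopf algebra $T'$ such that $R$ is a $T'$-$T$-bicomodule algebra whose $T'$-coinvariants are $k$, and the comodule categories of $T'$ and $T$ are equivalent \cite[Sections 3 and 5]{scha}.
\end{itemize}

\begin{proof}[Proof of Theorem C]
Put $m=p-1$ and $C=\mathbb Z/(m^2+1)$. In $k$ we have $m=-1$ and $|C|=2\neq0$.

{\it Step 1. A semisimple Hopf algebra.} Let $\Gamma=(\mathbb Z/m)^2\rtimes C_2$, where the group $C_2$ of order $2$ exchanges the coordinates. It has the exact factorization $\Gamma=FQ$, where $F=\mathbb Z/m\times0$ and $Q$ is the product of the diagonal and $C_2$. Let $U=k^Q\#kF$ be the associated bismash product \cite{tak}. This is an involutory Hopf algebra having $k^Q$ as a Hopf subalgebra. As an algebra it is the skew group algebra for the translation action of $F$ on $Q\simeq F\backslash\Gamma$. The $m$ diagonal elements of $Q$ are fixed, and the other $m$ form a free orbit. Since $k$ contains $m$ distinct $m$-th roots of unity,
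$$U\simeq k^{m^2}\times M_m(k).$$
The sign character $Q\ra C_2\simeq\{\pm1\}$ is a grouplike element $z\in U$, equal to $1$ on the first factor and to $-1$ on the second. Label the simple $U$-modules as $W_i$, $i\in C$. Then $z$ acts on $W_i$ by the scalar $\dim W_i=\pm1\in k$.

{\it Step 2. The algebra.} Let $A=\End_k(\bigoplus_iW_i)\simeq M_{p(p-1)}(k)$, and regard $U$ as a subalgebra of $A$. The action $u\cdot a=\sum u_1aS(u_2)$ makes $A$ a comodule algebra over the cosemisimple Hopf algebra $K=U^*$. Its coinvariants are $B=\bigoplus_ikf_i$, where $f_i$ is the projection on $W_i$. Let $t\in U$ be the integral with $\eps(t)=1$. Then $E(a)=t\cdot a$ defines a projection of $B$-bimodules $E:A\ra B$. As $\sum S(t_2)t_1=1$, we have $\tr(f_iE(a))=\tr(f_ia)$. Hence
\begin{equation}\label{expect}
E(a)=\sum_{i\in C}\frac{\tr(f_ia)}{\dim W_i}f_i=\sum_{i\in C}\tr(zf_ia)f_i.
\end{equation}

We claim that $(A\ot1)\rho(A)=A\ot K$. Otherwise, since $A$ is semisimple, some non-zero left $A$-linear map $A\ot K\ra A$ kills $\rho(A)$. This gives a non-zero element $\sum_lu^l\ot a^l\in U\ot A$ such that $\sum u^l_1yS(u^l_2)a^l=0$ for all $y\in A$. As $A$ is central simple, $\sum u^l_1\ot S(u^l_2)a^l=0$. Applying $u\ot a\mapsto\sum u_1\ot u_2a$, we get $\sum_lu^l\ot a^l=0$, a contradiction.

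{\it Step 3. Free products.} Let $N$ be the free product of copies $K^{(j)}$, $j\in C$, of the Hopf algebra $K$. Let $R$ be the free product of copies $A^{(j)}$ of $A$ amalgamated over $B$, where the element $f_i$ of $A^{(j)}$ is identified with $f_{i+j}\in B$. We identify $A$ with $A^{(0)}$. The coactions on the factors define a comodule algebra structure $\rho:R\ra R\ot N$.

Write $K=k1\oplus\overline K$ as coalgebras, and $A=B\oplus\overline A$ with $\overline A=\Ker E$. Then $\rho(\overline A)\subseteq\overline A\ot\overline K$. The normal form in free products \cite{cohn} gives
$$R=B\oplus\bigoplus\overline A^{(j_1)}\ot_B\cdots\ot_B\overline A^{(j_r)},\qquad
N=k\oplus\bigoplus\overline K^{(j_1)}\ot\cdots\ot\overline K^{(j_r)},$$
where $r\geq1$ and adjacent indices are distinct. The summands of $N$ are subcoalgebras. The injective map $\rho$ sends each summand of $R$ into the tensor product of $R$ with the corresponding summand of $N$. Therefore
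\begin{equation}\label{words}
R^{coN}=B,\qquad\rho^{-1}(R\ot K^{(0)})=A.
\end{equation}
The elements $h\in N$ with $1\ot h\in(R\ot1)\rho(R)$ form a subalgebra. Indeed, if $1\ot h=\sum(x\ot1)\rho(y)$ and $1\ot h'=\sum(x'\ot1)\rho(y')$, then $1\ot hh'=\sum(x'x\ot1)\rho(yy')$. By Step 2 this subalgebra contains every $K^{(j)}$, so $(R\ot1)\rho(R)=R\ot N$.

{\it Step 4. A Galois object.} The shift $j\mapsto j+1$ of the copies defines automorphisms of $R$ and $N$, both denoted by $\theta$. They satisfy $\rho\theta=(\theta\ot\theta)\rho$ and $\theta(f_i)=f_{i+1}$. Let $(\delta_j)$ be the standard basis of $k^C$. Consider the smash coproduct Hopf algebra $T$ (see \cite{mol}), which is the algebra $N\ot k^C$ with comultiplication
$$\Delta(h\ot\delta_j)=\sum_{i+l=j}\sum(h_1\ot\delta_i)\ot(\theta^{-i}(h_2)\ot\delta_l).$$
The subcoalgebra $1\ot k^C$ has a complementary subcoalgebra by Step 3, and it is cosemisimple because $|C|\neq0$ in $k$. By (a), $T$ is cosemisimple.

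The algebra map $\rho'(r)=\sum_j\rho(\theta^j(r))\ot\delta_j$ is a coaction of $T$ on $R$. Indeed, it is counital, and both sides of the coassociativity law equal
$$\sum_{i,l}\sum\theta^{i+l}(r_0)\ot(\theta^{i+l}(r_1)\ot\delta_i)\ot(\theta^l(r_2)\ot\delta_l).$$
By \eqref{words}, its coinvariants are the $\theta$-fixed elements of $B$, that is, the scalars. Moreover,
$$\sum_{i\in C}(xf_{i+j}\ot1_T)\rho'(f_iy)=(x\ot1_N)\rho(\theta^j(y))\ot\delta_j,$$
and these elements span $R\ot T$ by Step 3. Thus $R$ is a $T$-Galois object by (b). Take $T'$ as in (c), and put $H'=T'^{\,cop}$. Then $H'$ is cosemisimple, $R$ is a right $H'$-comodule algebra with $R^{coH'}=k$, and $T^*$ acts on $R$ by $H'$-colinear maps. These maps include $\theta$ and the action of $N^*$.

{\it Step 5. The Hopf algebra $H$.} By \eqref{words}, $A$ is the common kernel in $R$ of the elements of $N^*$ vanishing on $K^{(0)}$. Hence $A$ is an $H'$-comodule subalgebra. Every element of $U=K^*$ extends to a linear form on $N$, so it acts on $A$ by an $H'$-colinear map. Put $\lambda(a)=\tr(za)$. By \eqref{expect},
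$$\sum_{j\in C}\theta^j(E(a))=\lambda(a)1,$$
so $\lambda$ is $H'$-colinear. It is non-degenerate, and its Nakayama automorphism $\nu(a)=zaz^{-1}=z\cdot a$ is $H'$-colinear too.

Let $Y\subseteq H'$ be the coefficient coalgebra of $A$. Lemma \ref{forms}(3) now shows that $S^2=\id$ on $Y$. In \eqref{inv}, with $M=A$, the left hand sides span $Y$ and the right hand sides span $S(Y)$, so $S(Y)=Y$. Thus the subalgebra $H$ generated by $Y$ is an involutory Hopf subalgebra of $H'$. It is cosemisimple, and $A$ is an $H$-comodule algebra with $A^{coH}=k$.

For finite dimensional $M,M'\in\M_A^H$, the morphisms $M\ra M'$ are the coinvariants of the subcomodule $\Hom_A(M,M')$ of $M'\ot M^*$. As $A$ is semisimple and $H$ is cosemisimple, this is an exact functor of $M'$. Hence the finite dimensional objects of $\M_A^H$ are semisimple, and then so are all its objects.

Finally, every trace on $A$ is a multiple of $\tr$, and $\tr(a)=\lambda(za)$. If $\tr$ were colinear, Lemma \ref{forms}(2) would give $z\in A^{coH}=k$. But $z$ has the two distinct eigenvalues $1$ and $-1$. So $A$ is not symmetric in $\M^H$.
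\end{proof}

By Remark \ref{regular} and the next result, a counterexample on a matrix algebra exists exactly when the characteristic is an odd prime.

\begin{proposition}\label{chartwo}
Let ${\rm char}\,k=2$, and let $H$ be any involutory cosemisimple Hopf algebra. Then every $H$-comodule algebra which is separable over $k$ is symmetric in $\M^H$.
\end{proposition}

\begin{proof}
A costable ideal is complemented by its annihilator, so we may assume that the algebra is $H$-simple. The reductions in the proof of Proposition \ref{simple} preserve separability. That proof uses (F) only to generate right ideals by idempotents, which is now automatic, and to apply Theorem \ref{division}. Thus we may assume that $k$ is algebraically closed, and it is enough to show that a colinear form $\lambda$ with $\lambda(1)\neq0$ on a separable $H$-division algebra $D$ is a trace.

The generalized eigenspaces $D^\zeta$ of $\nu$ are subcomodules and form a grading of $D$. For an eigenvalue $\zeta$ we have $D^\zeta D=D$, so $D^\zeta D^{\zeta^{-1}}=B$, where $B=D^1$. The algebra $B$ is a $B$-bimodule summand of $D$, hence von Neumann regular, hence semisimple. It is an $H$-division algebra, since $ID=D$ implies $I=B$ for a right ideal $I$ of $B$. In particular $B^{coH}$ is a division algebra, so it equals $k$. By Lemma \ref{forms}, $\lambda|_B$ is non-degenerate and spans the colinear forms on $B$.

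Write $B=\prod_iM_{n_i}(k)$ and $\lambda(b)=\sum_i\tr(c_ib_i)$ for $b=(b_i)\in B$. Conjugation by $(c_i)$ is the unipotent map $\nu|_B$, so each $c_i$ has a single eigenvalue. As $\lambda(1)\neq0$, some $n_i$ is odd. The regular trace $\sum_in_i\tr(b_i)$ is then non-zero, so by Remark \ref{regular} it equals $\lambda|_B$ after rescaling $\lambda$. By non-degeneracy all the $n_i$ are odd. Thus $\nu|_B=\id$, and $\lambda$ takes the value $1$ on every primitive idempotent of $B$.

Let $\zeta$ be an eigenvalue of $\nu$. The $B$-bimodule $D^\zeta$ is invertible. Hence there are primitive idempotents $f,f'\in B$ and elements $x\in D^\zeta$, $y\in D^{\zeta^{-1}}$ with $fD^\zeta f'=kx$, $xy=f$ and $yx=f'$. The line $kx$ is stable under $\nu$, so $\nu(x)=\zeta x$. Then $1=\lambda(xy)=\zeta\lambda(yx)=\zeta$. We conclude that $D=B$ and $\nu=\id$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdv} J. Bichon, A. De Rijdt and S. Vaes, Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups, Comm. Math. Phys. 262 (2006), 703--728.

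\bibitem{blmm} E. I. Bunina, W. Lee, A. Miasnikov and K. Muliarchyk, Failure of direct finiteness for group algebras in every odd characteristic, arXiv:2610.22536.

\bibitem{chir} A. Chirvasitu, Associative/Lie radical (co)invariance under tracial (co)actions, arXiv:2608.04851.

\bibitem{cr} M. Cohen and L. H. Rowen, Group graded rings, Comm. Algebra 11 (1983), 1253--1270.

\bibitem{cohn} P. M. Cohn, On the free product of associative rings, Math. Z. 71 (1959), 380--398.

\bibitem{dnn1} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu and L. N\u{a}st\u{a}sescu, Frobenius algebras of corepresentations: gradings, arXiv:1307.7304.

\bibitem{dnn2} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu and L. N\u{a}st\u{a}sescu, Graded semisimple algebras are symmetric, arXiv:1504.04868.

\bibitem{dnn3} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu and L. N\u{a}st\u{a}sescu, Symmetric algebras of corepresentations and smash products, arXiv:1603.06257.

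\bibitem{en} S. Eilenberg and T. Nakayama, On the dimension of modules and algebras II, Nagoya Math. J. 9 (1955), 1--16.

\bibitem{fuchs} J. Fuchs and C. Stigner, On Frobenius algebras in rigid monoidal categories, Arab. J. Sci. Eng. 33 (2008), no. 2C, 175--191.

\bibitem{gor} A. S. Gordienko, Co-stability of radicals and its applications to PI-theory, arXiv:1301.2446.

\bibitem{hls} R. H{\o}egh-Krohn, M. B. Landstad and E. St{\o}rmer, Compact ergodic groups of automorphisms, Ann. of Math. 114 (1981), 75--86.

\bibitem{lin} V. Linchenko, Nilpotent subsets of Hopf module algebras, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, 2003, 121--127.

\bibitem{mol} R. K. Molnar, Semi-direct products of Hopf algebras, J. Algebra 47 (1977), 29--51.

\bibitem{mont} S. Montgomery, Hopf Algebras and Their Actions on Rings, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{nvo} C. N\u{a}st\u{a}sescu and F. Van Oystaeyen, Methods of Graded Rings, Lecture Notes in Math. 1836, Springer, 2004.

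\bibitem{oai} OpenAI, A counterexample to Kaplansky's direct-finiteness conjecture in characteristic two, preprint, 2026, github.com/openai/math.

\bibitem{scha} P. Schauenburg, Hopf bigalois extensions, Comm. Algebra 24 (1996), 3797--3825.

\bibitem{schm} G. Schaumann, Traces on module categories over fusion categories, J. Algebra 379 (2013), 382--425.

\bibitem{schn} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, Israel J. Math. 72 (1990), 167--195.

\bibitem{shim} K. Shimizu, Relative Serre functor for comodule algebras, arXiv:1904.00376.

\bibitem{sk} S. Skryabin, Projectivity and freeness over comodule algebras, Trans. Amer. Math. Soc. 359 (2007), 2597--2623.

\bibitem{tak} M. Takeuchi, Matched pairs of groups and bismash products of Hopf algebras, Comm. Algebra 9 (1981), 841--882.

\end{thebibliography}

\end{document}
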